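\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pa}{\mathrm{pa}}

\begin{document}

\title[A short proof of the safe gluing theorem]{A short proof of the safe gluing theorem for directed Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{d-separation, shortest trek map, safe gluing, toric ideal, perfect matching}

\begin{abstract}
The covariance matrices of a Gaussian model on a directed acyclic graph (DAG) satisfy polynomial equations, some of which express conditional independence. The safe gluing theorem of Misra and Sullivant says that equality of the conditional independence ideal and the shortest trek ideal passes from two DAGs to a safe gluing of them. We give a short proof by showing that this equality is equivalent to a condition on the graph: any two nonadjacent vertices are d-separated by at most one vertex. The same condition characterizes the DAGs with toric vanishing ideal, which settles three conjectures of Misra and Sullivant.
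\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A directed acyclic graph (DAG) $G$ describes a family of normal distributions in which each variable is a noisy linear function of its parents. The polynomial relations among the covariances form the \emph{vanishing ideal} $I_G$. It contains the \emph{conditional independence ideal} $CI_G$, whose generators can be read from the graph. It is natural to ask when these ideals agree, and when they are toric.

Sullivant \cite{Sul} showed that $I_G=CI_G$ for trees. Misra and Sullivant treated undirected block graphs in \cite{Block}, and in \cite{MS} they introduced a toric candidate for $I_G$, the \emph{shortest trek ideal} $ST_G$. Their main result \cite[Theorem 5.14]{MS} is that if $ST_{G_1}=CI_{G_1}$ and $ST_{G_2}=CI_{G_2}$, and $G$ is a \emph{safe gluing} of $G_1$ and $G_2$, then $ST_G=CI_G=I_G$. The only earlier proof we know is theirs. It contracts a binomial of $G$ to each of the two pieces, lifts moves from the pieces back to $G$ in four cases, checks that the two families of lifts do not interfere, and finishes with a third family of moves.

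In this paper we prove the theorem without transferring any binomial between graphs. Call a DAG \emph{thin} if any two nonadjacent vertices are d-separated by at most one vertex. The proof has three steps.
\begin{enumerate}[i)]
\item If $ST_G=CI_G$, then $G$ is thin. This takes one binomial for each pair of vertices.
\item A safe gluing of thin DAGs is thin. This is a statement about walks only.
\item If $G$ is thin, then $ST_G=CI_G=I_G$. Here two monomials with the same image differ by a perfect matching at each vertex, and these matchings can be changed one vertex at a time.
\end{enumerate}

Several ingredients come from earlier work. Drawing a monomial as a multigraph of treks, exchanging the tails of two treks, and concluding by a dimension count are ideas from \cite{Block,MS}. The description of d-separation by walks appears in \cite{Shachter,Studeny}, and multiplying correlations along a trek goes back to Wright \cite{Wright}. Encoding walks by pairing the edges at each vertex is the method of transitions of Kotzig \cite{Kotzig}. Our lemma on matchings is an instance of a problem solved for all hereditary graph classes by Dyer and M\"uller \cite{DM}; see also \cite{OH} for the related question about toric ideals of graphs. We prove what we need from these sources directly. Apart from basic algebra, the only result we quote is the standard Proposition \ref{prop:dsep}.

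Section \ref{sec:prelim} sets up the three ideals and describes d-separation by a single vertex. Section \ref{sec:gluing} contains step ii). Section \ref{sec:shortest} contains steps i) and iii) and ends with the safe gluing theorem. In Section \ref{sec:conj}, which is not needed for that theorem, we show that thin DAGs are exactly those with toric vanishing ideal. Statements of \cite{MS} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a DAG with $e$ edges on the vertices $1,\dots,n$, numbered so that $i\to j$ implies $i<j$. Write $\pa(j)$ for the set of parents of $j$. The \emph{model} of $G$ is the set of covariance matrices $\Sigma=(\sigma_{ij})$ of the vectors $X$ given by
\[
X_j=\sum_{i\in\pa(j)}\lambda_{ij}X_i+\varepsilon_j ,
\]
where the $\lambda_{ij}$ are real and the $\varepsilon_j$ are independent centered normal variables with positive variances. Its vanishing ideal $I_G\subseteq\cc[\sigma_{ij}:i\le j]$ is prime, since the model is parametrized by polynomials. It has dimension $n+e$, since regressing each $X_j$ on its parents recovers the $n+e$ parameters as rational functions of $\Sigma$. We put $\sigma_{ji}=\sigma_{ij}$ and $\rho_{ij}=\sigma_{ij}/\sqrt{\sigma_{ii}\sigma_{jj}}$.

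A \emph{walk} is a sequence of vertices $x_0,\dots,x_r$, with $r\ge0$, in which consecutive terms are adjacent. It is a \emph{path}, or \emph{simple}, if no vertex repeats. An interior term $x_t$ is a \emph{collider} if $x_{t-1}\to x_t\leftarrow x_{t+1}$. A \emph{trek} is a walk with no collider. Equivalently, its terms decrease to a smallest one, the \emph{top}, and then increase. Hence
\begin{equation}\label{eq:sub}
\text{a subsequence of a trek that is a walk is again a trek.}
\end{equation}
In particular, deleting closed subwalks turns a trek into a simple trek with the same ends, and a shortest trek between two vertices is an induced path.

\begin{defn}
A set $S$ \emph{blocks} a path if some noncollider of the path is in $S$, or some collider is neither in $S$ nor an ancestor of a vertex of $S$. For disjoint sets $A,B,S$, we say that $S$ \emph{d-separates} $A$ from $B$ if it blocks all paths from $A$ to $B$. The ideal $CI_G$ is generated by the minors of size $|S|+1$ of $\Sigma_{A\cup S,B\cup S}$, over all such d-separations. We write $Q_G$ for the ideal generated by those with $|S|\le1$.
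\end{defn}

The following is \cite[Theorem 2.4]{STD}, with Gaussian conditional independence written as a rank condition.

\begin{prop}\label{prop:dsep}
For disjoint $A,B,S$, the set $S$ d-separates $A$ from $B$ if and only if all minors of size $|S|+1$ of $\Sigma_{A\cup S,B\cup S}$ lie in $I_G$.
\end{prop}

Thus $Q_G\subseteq CI_G\subseteq I_G$. The empty set d-separates $i$ from $j$ exactly when no trek joins them. For separation by one vertex $v$, call a walk \emph{$v$-open} if its colliders are exactly its terms equal to $v$. Such a walk is a concatenation of treks that meet head to head at $v$.

\begin{lemma}\label{lem:open}
For distinct vertices $i,j,v$, the following are equivalent.
\begin{enumerate}[i)]
\item The set $\{v\}$ does not d-separate $i$ from $j$.
\item There is a $v$-open walk from $i$ to $j$.
\item Some simple trek from $i$ to $j$ avoids $v$, or each of $i$ and $j$ is joined to $v$ by a simple trek whose last edge points into $v$.
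\end{enumerate}
\end{lemma}

\begin{proof}
An unblocked path becomes $v$-open if at each collider other than $v$ we insert a directed path down to $v$ and back. So i) implies ii). A $v$-open walk either avoids $v$, or gives treks into $v$ from both of its ends. Deleting closed subwalks gives iii).

Assume iii). A simple trek avoiding $v$ is unblocked. In the other case, follow the trek from $i$ until it first meets the trek from $j$, say at $w$, and then follow the latter back to $j$. The only possible collider of this path is $w$. If $w$ is a collider, it is $v$ or an ancestor of $v$. If not, the path avoids $v$. Either way it is unblocked.
\end{proof}

For arbitrary vertices, write $i\perp_v j$ if there is no $v$-open walk from $i$ to $j$. This holds if $v\in\{i,j\}$ and fails if $i=j\ne v$. When it holds, every trek from $i$ to $j$ contains $v$. By Proposition \ref{prop:dsep} and Lemma \ref{lem:open}, in all cases
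\begin{equation}\label{eq:rho}
i\perp_v j
\iff \sigma_{ij}\sigma_{vv}-\sigma_{iv}\sigma_{vj}\in I_G
\iff \rho_{ij}=\rho_{iv}\rho_{vj}\ \text{on the model}.
\end{equation}

\begin{defn}
A DAG is \emph{thin} if any two distinct nonadjacent vertices are d-separated by a set of size at most one. Equivalently, whenever such vertices $i,j$ are joined by a trek, we have $i\perp_v j$ for some $v\notin\{i,j\}$.
\end{defn}

\begin{ex}\label{ex:notthin}
Complete DAGs and trees are thin. The DAG with edges $1\to3$, $2\to3$, $2\to4$, $3\to4$ is not. Indeed, the trek $1\to3\to4$ forces $v=3$ for the pair $1,4$, but $1\to3\leftarrow2\to4$ is $3$-open.
\end{ex}

\begin{defn}[\cite{MS}]
Suppose that any two vertices joined by a trek are joined by a unique shortest one. The \emph{shortest trek map} $\psi_G$ is the homomorphism from $\cc[\sigma_{ij}:i\le j]$ to the polynomial ring in $n+e$ indeterminates $a_i,\lambda_{kl}$ given by
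\[
\psi_G(\sigma_{ij})=a_{\mathrm{top}(T)}\prod_{k\to l\in T}\lambda_{kl},
\]
where $T$ is the shortest trek from $i$ to $j$, and by $\psi_G(\sigma_{ij})=0$ if there is no trek. Its kernel is the \emph{shortest trek ideal} $ST_G$.
\end{defn}

An ideal is \emph{toric} if it is the kernel of a homomorphism that sends each variable to a Laurent monomial or to zero. It is then prime, and is generated by the variables sent to zero and the differences of monomials with the same nonzero image. So $ST_G$ is toric, of dimension at most $n+e$. A hypothesis about $ST_G$ always includes the assumption that $\psi_G$ is defined.

\section{Safe gluing of DAGs}\label{sec:gluing}

In this section we show that safe gluing preserves thinness. For a trek from a set $I$ to a set $J$, the \emph{$I$-side} is the directed path from the top to the end in $I$, and the \emph{$J$-side} is defined likewise.

\begin{defn}[{\cite[Definitions 3.7 and 3.8]{MS}}]\label{def:safe}
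Let the DAG $G$ be the union of DAGs $G_1$ and $G_2$, whose vertex sets $V_1$ and $V_2$ meet in a set $C=\{c\}\sqcup D$ that induces the same complete DAG in both. Put $I=V_1\setminus D$ and $J=V_2\setminus D$. Then $G$ is a \emph{safe gluing} of $G_1$ and $G_2$ if
\begin{enumerate}[i)]
\item $c$ is on the $I$-side of all simple treks from $I$ to $J$, or on the $J$-side of all of them (that is, $c$ is a \emph{choke point}), and
\item no simple trek from $I$ to $J$ meets $D$.
\end{enumerate}
\end{defn}

Note that $c$ belongs to both $I$ and $J$. We write $U_k=V_k\setminus C$. No edge joins $U_1$ to $U_2$.

\begin{prop}\label{prop:glue}
A safe gluing of two thin DAGs is thin.
\end{prop}

\begin{proof}
We treat the two kinds of nonadjacent pairs $i,j$ in turn.

\textbf{Case I:} $i\in U_1$ and $j\in U_2$. We claim that $i\perp_c j$. Every simple trek from $i$ to $j$ contains $c$. Suppose there were simple treks into $c$ from both $i$ and $j$. As treks from $I$ to $J$, the first would have $c$ only on its $J$-side and the second only on its $I$-side, contrary to condition i). Lemma \ref{lem:open} gives the claim.

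\textbf{Case II:} $i$ and $j$ lie in the same piece. Since $C$ is a clique, we may assume that $i\in U_1$ and $j\in V_1$. For a walk $W$ in $G$ with ends in $V_1$, form $\overline W$ by deleting the terms in $U_2$ and merging equal consecutive terms. Each deleted run lies between two vertices of $C$, so $\overline W$ is a walk in $G_1$. By \eqref{eq:sub}, it is a trek if $W$ is.

Suppose that a trek joins $i$ and $j$ in $G$. Then a simple trek $T$ joins them in $G_1$, and $i\perp_v j$ holds in $G_1$ for some interior vertex $v$ of $T$. We show that it holds in $G$ too. Suppose that $W$ is a $v$-open walk from $i$ to $j$ in $G$. If $W$ used no edge between $v$ and $U_2$, then shortening each of its constituent treks would keep their edges at $v$, so $\overline W$ would be $v$-open in $G_1$. Hence $W$ uses an edge $b\to v$ with $b\in U_2$, and $v\in C$. If $v=c$, the part of $W$ from $i$ to $b$ contradicts Case I. So $v\in D$.

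Now apply condition ii) twice. It forbids the trek $b\to v\to c$, so $c\to v$. It then forbids a directed path $c\to v\to\cdots\to w$ with $w\notin D$, so all descendants of $v$ lie in $D$. In particular $i$ is not a descendant of $v$. So $T$ enters $v$ by an edge pointing into $v$ and continues to $j$ as a directed path. Thus $j\in D$ is adjacent to $c$. Following $T$ from $i$ to $v$, then $v\leftarrow c$, and then the edge from $c$ to $j$, gives a $v$-open walk in $G_1$. This is a contradiction.
\end{proof}

\begin{rmk}
An informal remark in \cite{MS} also counts gluings with no trek between $U_1$ and $U_2$ as safe, so as to include gluing at a single common sink. Our proof covers the sink case: the pairs in Case I are joined by no trek, and in Case II the noncollider $v$ is not the sink, so $v\notin C$. The remark cannot be admitted in general. The DAG of Example \ref{ex:notthin} is glued along $\{3,4\}$ from the thin DAG $1\to3\to4$ and a complete DAG on $\{2,3,4\}$, and no trek joins $1$ to $2$. Yet its vanishing ideal is not toric, by \cite[Example 2.11]{MS} or Proposition \ref{prop:toric} below.
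\end{rmk}

\section{The shortest trek ideal}\label{sec:shortest}

We now show that $ST_G=CI_G$ holds exactly for thin DAGs. We begin with the easy direction.

\begin{lemma}\label{lem:nec}
If $ST_G=CI_G$, then $G$ is thin.
\end{lemma}

\begin{proof}
Let $i<j$ be nonadjacent and joined by a trek. Since $i<j$, the shortest such trek ends with an edge $p\to j$, and $p\neq i$. Every trek from $i$ to $p$ extends by this edge to a trek from $i$ to $j$, so removing the edge leaves the shortest trek from $i$ to $p$. Hence $\psi_G(\sigma_{ij})=\psi_G(\sigma_{ip})\lambda_{pj}$, and
\[
\sigma_{ij}\sigma_{pp}-\sigma_{ip}\sigma_{pj}\in ST_G=CI_G\subseteq I_G .
\]
By \eqref{eq:rho}, $i\perp_p j$.
\end{proof}

Call a trek $x_0,\dots,x_r$ \emph{unshielded} if $x_{t-1}$ and $x_{t+1}$ are distinct and nonadjacent for all $0<t<r$. Shortest treks are induced paths, so they are unshielded. In a thin DAG the converse holds, and so shortest treks can be recognized locally.

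\begin{lemma}\label{lem:unshielded}
Let $x_0,\dots,x_r$ be an unshielded trek in a thin DAG. Then it is an induced path, $x_0\perp_{x_t}x_r$ for every $t$, and it is the unique shortest trek between its ends. In particular, $\psi_G$ is defined for every thin DAG $G$.
\end{lemma}

\begin{proof}
We use induction on $r$, the cases $r\le1$ being clear. Let $r\ge 2$. To see that the trek is an induced path, it remains to show that $x_0$ and $x_r$ are distinct and nonadjacent. For $r=2$ this is the hypothesis. If it fails for some $r\ge3$, we may assume after reversing the trek that $x_0=x_r$ or $x_0\to x_r$. Then $x_1,x_0$ or $x_1,x_0,x_r$ is a trek from $x_1$ to $x_r$ avoiding $x_2$. But $x_1\perp_{x_2}x_r$ by induction, a contradiction.

By thinness, $x_0\perp_{x_s}x_r$ for some $0<s<r$. For $0<t<s$, induction and \eqref{eq:rho} give
\[
\rho_{x_0x_r}=\rho_{x_0x_s}\rho_{x_sx_r}
=\rho_{x_0x_t}\rho_{x_tx_s}\rho_{x_sx_r}
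=\rho_{x_0x_t}\rho_{x_tx_r},
\]
so $x_0\perp_{x_t}x_r$. The case $s<t<r$ is symmetric. Thus every trek from $x_0$ to $x_r$ visits all of $x_0,\dots,x_r$. One of length at most $r$ visits each of them once and nothing else, so it is our induced path.
\end{proof}

Two sets are \emph{nested} if one contains the other.

\begin{lemma}\label{lem:nested}
Let $x$ and $y$ be neighbors of $v$ in a thin DAG. Then $x\perp_v y$ if and only if $x,v,y$ is an unshielded trek. If it is not, the sets $\{z:z\perp_v x\}$ and $\{z:z\perp_v y\}$ are nested.
\end{lemma}

\begin{proof}
If $x,v,y$ is an unshielded trek, apply Lemma \ref{lem:unshielded}. Otherwise, up to exchanging $x$ and $y$, we have $x=y$, or $x\to y$, or $x\to v\leftarrow y$. Each of these is a $v$-open walk from $x$ to $y$ with no arrowhead at $x$. So $x\perp_v y$ fails. Moreover, appending this walk to a $v$-open walk from $z$ to $x$ gives a $v$-open walk from $z$ to $y$. Thus $z\perp_v y$ implies $z\perp_v x$.
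\end{proof}

A \emph{switch} in a perfect matching of an undirected graph replaces two of its edges by two other edges of the graph on the same four vertices.

\begin{lemma}\label{lem:switch}
Let $H$ be a finite simple graph in which any two nonadjacent vertices have nested neighborhoods. Then any two perfect matchings of $H$ are connected by switches.
\end{lemma}

\begin{proof}
The hypothesis passes to induced subgraphs. By induction, it suffices to switch the two matchings $M$ and $M'$ until they share an edge. Let $x$ be a vertex of minimum degree, with $xy\in M$ and $xy'\in M'$. We may assume $y\ne y'$. Let $y'z\in M$ and $yz'\in M'$.

If $y$ is adjacent to $z$, one switch puts $xy'$ into $M$. If $y'$ is adjacent to $z'$, one switch puts $xy$ into $M'$. Suppose that neither holds. Then $z$ and $z'$ show that the neighborhoods $N(y)$ and $N(y')$ are not nested, so $y$ is adjacent to $y'$. Also $x$ is adjacent to $z$, since otherwise minimality of the degree would give $N(x)\subseteq N(z)$, whereas $y\in N(x)\setminus N(z)$. Likewise $x$ is adjacent to $z'$. So one switch in each matching puts $yy'$ into both.
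\end{proof}

\begin{thm}\label{thm:thin}
If $G$ is thin, then $ST_G=Q_G=CI_G=I_G$.
\end{thm}

\begin{proof}
We know that $Q_G\subseteq CI_G\subseteq I_G$, and that $ST_G$ is prime of dimension at most $n+e=\dim I_G$. So it is enough to show $ST_G\subseteq Q_G$. The variables sent to zero by $\psi_G$ lie in $Q_G$. Let $m$ and $m'$ be monomials with $\psi_G(m)=\psi_G(m')\ne0$. We must show that $m-m'\in Q_G$.

For each factor $\sigma_{ij}$ of $m$, draw the shortest trek from $i$ to $j$ using new copies of its edges, and attach a \emph{stub} (a half-edge) at each of its two ends. The result is a multigraph $\Gamma$ with stubs, on the vertices of $G$. It depends only on $\psi_G(m)$. Indeed, the exponent of $\lambda_{kl}$ is the number of copies of $k\to l$, and at each vertex $v$,
\[
\#\{\text{stubs}\}+\#\{\text{outgoing edges}\}
=\#\{\text{incoming edges}\}+2\,(\text{exponent of }a_v),
\]
since this holds for each single trek. So $m'$ gives the same $\Gamma$.

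For each $v$, define a graph $H_v$ whose vertices are the edges and stubs of $\Gamma$ at $v$. Label an edge by its other endpoint, and a stub by $v$. Two vertices of $H_v$ are adjacent if their labels $x,y$ satisfy $x\perp_v y$. Stubs are adjacent to all other vertices, so by Lemma \ref{lem:nested}, $H_v$ satisfies the hypothesis of Lemma \ref{lem:switch}.

A \emph{pairing} is a choice of a perfect matching in every $H_v$. Given a pairing, travel through $\Gamma$ by leaving each vertex along the partner of the edge or stub of arrival. By Lemma \ref{lem:nested}, the resulting walks are unshielded treks. None closes up into a circuit, since the largest vertex of a circuit would be a collider. So $\Gamma$ splits into treks from stub to stub, and these are shortest treks by Lemma \ref{lem:unshielded}. The \emph{monomial} of the pairing has a factor $\sigma_{ij}$ for each of these treks, where $i,j$ are its ends. Since shortest treks are unshielded, both $m$ and $m'$ are monomials of pairings.

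By Lemma \ref{lem:switch}, applied to one $H_v$ at a time, any two pairings are connected by switches. Consider one switch in $H_v$. It involves two different treks, because each trek is a path. It replaces
\[
i\cdots v\cdots j,\quad k\cdots v\cdots l
\qquad\text{by}\qquad
i\cdots v\cdots l,\quad k\cdots v\cdots j ,
\]
so it changes the monomial by a multiple of $\sigma_{ij}\sigma_{kl}-\sigma_{il}\sigma_{kj}$. All four treks are unshielded, so Lemma \ref{lem:unshielded} gives $x\perp_v y$ for all $x\in\{i,k\}$ and $y\in\{j,l\}$. Hence $A=\{i,k\}\setminus\{v\}$ and $B=\{j,l\}\setminus\{v\}$ are disjoint and d-separated by $\{v\}$. The binomial is therefore zero or, up to sign, a $2\times2$ minor of $\Sigma_{A\cup\{v\},B\cup\{v\}}$. Thus $m-m'\in Q_G$.
\end{proof}

\begin{ex}
Let $G$ have edges $1\to2$, $2\to3$, $2\to4$, $3\to4$, and let $m=\sigma_{13}\sigma_{24}$. Then $H_2$ consists of three edges of $\Gamma$, labeled $1,3,4$, and one stub, labeled $2$. Its only nonadjacent pair is $3,4$. It has two perfect matchings, $\{13,24\}$ and $\{14,23\}$, and the switch between them gives $\sigma_{13}\sigma_{24}-\sigma_{14}\sigma_{23}$.
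\end{ex}

The main theorem of \cite{MS} now follows. As in that paper, the variables $\sigma_{ij}$ for pairs joined by no trek are included among the generators.

\begin{thm}[Safe gluing theorem]\label{thm:main}
Let $G$ be a safe gluing, along a clique of any size, of DAGs $G_1$ and $G_2$ with $ST_{G_1}=CI_{G_1}$ and $ST_{G_2}=CI_{G_2}$. Then $\psi_G$ is defined and $ST_G=CI_G=I_G$. In particular, $I_G$ is toric, and is generated by the variables it contains and by quadratic binomials, namely the $2\times2$ minors given by d-separation by one vertex.
\end{thm}

\begin{proof}
By Lemma \ref{lem:nec}, $G_1$ and $G_2$ are thin. By Proposition \ref{prop:glue}, so is $G$. Apply Lemma \ref{lem:unshielded} and Theorem \ref{thm:thin}.
\end{proof}

\section{Consequences for the conjectures}\label{sec:conj}

We close by showing that thinness is forced by any monomial parametrization, and not only by the shortest trek map.

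\begin{prop}\label{prop:toric}
If $I_G$ is toric, then $G$ is thin.
\end{prop}

\begin{proof}
Let $i<j$ be nonadjacent and joined by a trek, and put $P=\pa(j)$. For $k<j$ we have
\begin{equation}\label{eq:reg}
\sigma_{kj}=\sum_{q\in P}\lambda_{qj}\sigma_{kq}
\end{equation}
on the model, so $\det\Sigma_{\{i\}\cup P,\{j\}\cup P}\in I_G$. The term $m=\sigma_{ij}\prod_{q\in P}\sigma_{qq}$ of this determinant is not in $I_G$. Under a monomial map with kernel $I_G$ its image must cancel, so $m-m'\in I_G$ for the monomial $m'$ of another term.

Exactly one factor of $m'$ comes from column $j$. If it were $\sigma_{ij}$, we could cancel it, since $I_G$ is prime. Then $\prod_q\sigma_{qq}$ would agree on the model with a monomial having an off-diagonal factor, which fails at the identity matrix. So the factor is $\sigma_{pj}$ for some $p\in P$.

Hence $\sigma_{ij}=F\sigma_{pj}$ on the model, where $F$ is a function of the covariances among $\{i\}\cup P$. These covariances do not depend on the parameters $\lambda_{qj}$. Substituting \eqref{eq:reg} and comparing coefficients of $\lambda_{pj}$ gives $\sigma_{ip}=F\sigma_{pp}$. So $\sigma_{ij}\sigma_{pp}=\sigma_{ip}\sigma_{pj}$ on the model, and $i\perp_p j$.
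\end{proof}

\begin{cor}\label{cor:all}
For a DAG $G$ the following are equivalent, and each is preserved by safe gluing.
\begin{enumerate}[i)]
\item $G$ is thin.
\item $ST_G=CI_G$.
\item $ST_G=I_G$.
\item $I_G$ is toric.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:thin}, i) implies the other three. Lemma \ref{lem:nec} shows that ii) implies i). Clearly iii) implies iv), which implies i) by Proposition \ref{prop:toric}. The statement about gluing is Proposition \ref{prop:glue}.
\end{proof}

Corollary \ref{cor:all} proves three conjectures of \cite{MS}: safe gluing preserves the equality $I_G=ST_G$ (Conjecture 3.13); this equality holds whenever $I_G$ is toric (Conjecture 6.1); and $I_G$ is not toric if some pair needs two or more vertices to be d-separated (Conjecture 6.3). We do not address Conjectures 6.2 and 6.7 of \cite{MS}, which concern decomposing a DAG with toric vanishing ideal into smaller ones.

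\end{document}
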